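\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\title{Waring decompositions with symmetry for determinants and permanents of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hf}{Hf}

\begin{document}
\maketitle

\begin{abstract}
We show that the standard expressions of the determinant, permanent and Pfaffian as sums of powers are optimal, exactly or asymptotically, among expressions with the same permutation symmetry. For decompositions stable under permuting rows, the least number of powers is exactly $n\cdot n!$ for the $n\times n$ determinant ($n\ge3$) and is $(1-o(1))4^{n-1}$ for the permanent. For the $2n\times 2n$ Pfaffian and permutations of the indices it is exactly $2^{n-1}(2n-1)!!$ ($n\ge5$). Each of these numbers exceeds the corresponding cactus rank by an unbounded factor. We also show that the Bell number formula of Houston, Goucher and Johnston is optimal, up to a subexponential factor, among tensor decompositions of the determinant stable under conjugation by permutation matrices.
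\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the number of powers of linear forms needed to express the determinant or the permanent of a generic $n\times n$ matrix. Shafiei \cite{Sh} proved that both apolar ideals are generated by quadrics. Using a theorem of Ranestad and Schreyer \cite{RS}, she deduced the lower bound $\frac12\binom{2n}{n}$ for the cactus rank, and hence for the rank. Derksen and Teitler \cite{DT} raised the bound for the determinant to $\binom{2n}{n}-\binom{2n-2}{n-1}$. Both cactus ranks are at most $\binom{2n}{n}$, so neither these arguments nor the methods based on ranks of matrices can go beyond that number (see \cite{Bu}). Shafiei pointed out that information specific to the smoothable rank was lacking.

The known decompositions are much longer. Glynn's formula \cite{Gl} writes the permanent with $4^{n-1}$ powers \cite{LT}. Johns and Teitler \cite{JT} write the determinant with $n\cdot n!$ powers, extending a formula for $n=3$ from \cite{CGLV}. Houston, Goucher and Johnston \cite{HGJ} write the determinant with $B_n$ products of linear forms, where $B_n$ is the Bell number. Ju, Choi and Kim \cite{JCK} lower this to $B_n-2^{n-1}+n+1$. In each of these formulas the set of terms is stable under a natural action of the symmetric group $\Sym_n$.

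Our main result is that these formulas are optimal, or nearly so, among formulas with the same symmetry. Write $r_G$ for the rank computed with $G$-stable sets of linear forms (Definition \ref{def:ranks}). If $G=\Sym_n$ permutes the rows, then
\[
r_G({\det}_n)=n\cdot n!\quad(n\ge 3),\qquad r_G(\Per_n)=(1-o(1))\,4^{n-1}
\]
(Theorems \ref{thm:det} and \ref{thm:per}). The first equality also holds for the $G$-stable smoothable rank and border rank. In contrast, both forms have $G$-stable apolar schemes of degree at most $\binom{2n}{n}$. In Section \ref{sec:pf} we obtain the exact value for the Pfaffian (Theorem \ref{thm:pf}). In Section \ref{sec:conj} we treat conjugation, where the answer is governed by the Bell numbers (Theorem \ref{thm:bell}).

All these lower bounds use the symmetry hypothesis. We do not determine the unrestricted ranks, and we do not claim that a shortest decomposition can be chosen symmetric.

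The idea of proving sharp bounds under such a hypothesis comes from Landsberg and Ressayre \cite{LR}. They did so for determinantal representations respecting about half of the symmetries of the permanent or determinant. Dawar and Wilsenach \cite{DW} use orbit sizes to prove exponential lower bounds for symmetric circuits. We also count orbits. For the determinant and permanent with row symmetry, the sharp values require finding how many orbits of each kind must occur.

We work over $\C$. Let $X=(x_{ij})$ and $D=(d_{ij})$ be generic $n\times n$ matrices, and let $S=\C[d_{ij}]$ act on $R=\C[x_{ij}]$ by differentiation. For a nonzero complex matrix $A=(a_{ij})$ put $L_A=\sum a_{ij}x_{ij}$. For $\Phi\in S_d$ we have
\begin{equation}\label{eq:eval}
\Phi\circ L_A^d=d!\,\Phi(A).
\end{equation}
We use the same conventions for other polynomial rings. A finite subscheme $\Gamma\subset\mathbf P(R_1)$ is \emph{apolar} to $F\in R_d$ if its saturated ideal $I_\Gamma$ lies in $\Ann(F)$. For a finite set $\Gamma$, this holds if and only if $F$ belongs to $\langle\Gamma\rangle_d$, the span of the forms $L^d$ with $[L]\in\Gamma$ (see \cite{IK}).

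\begin{defi}\label{def:ranks}
Let a finite group $G$ act linearly on $R_1$, preserving the line spanned by $F\in R_d$.

a. The \emph{rank} $r_G(F)$ is the least size of a $G$-stable finite set apolar to $F$.

b. The \emph{smoothable rank} $sr_G(F)$ is the least degree of a scheme apolar to $F$ that is a flat limit of $G$-stable finite sets.

c. The \emph{border rank} $br_G(F)$ is the least $r$ such that $F$ is a limit of forms $F_s\in\langle\Gamma_s\rangle_d$, where each $\Gamma_s$ is a $G$-stable set of at most $r$ points.

d. The \emph{cactus rank} $cr_G(F)$ is the least degree of a $G$-stable finite scheme apolar to $F$.
\end{defi}

For trivial $G$ these are the usual ranks. The span of a flat limit is contained in the limit of the spans, so
\begin{equation}\label{eq:chain}
br_G(F)\le sr_G(F)\le r_G(F),\qquad cr_G(F)\le sr_G(F).
\end{equation}

\begin{lem}\label{lem:test}
Let $\Phi\in S_d$ satisfy $\Phi\circ F\ne0$. If every point at which $\Phi$ does not vanish has a $G$-orbit of size at least $r$, then $br_G(F)\ge r$.
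\end{lem}

\begin{proof}
The form $\Phi$ vanishes on every $G$-stable set $\Gamma$ of fewer than $r$ points. By Equation \ref{eq:eval} it annihilates $\langle\Gamma\rangle_d$. Hence it annihilates every limit of elements of such spaces.
\end{proof}

\begin{ex}\label{ex:upper}
Let $\zeta=e^{2\pi\sqrt{-1}/n}$. After transposition, the formula of \cite{JT} is
\[
n\cdot n!\,{\det}_n=\sum_{k=1}^{n}(-1)^{k(n+1)}\sum_{\sigma\in\Sym_n}\mathrm{sgn}(\sigma)\Big(\sum_{j=1}^n\zeta^{jk}x_{\sigma(j),j}\Big)^n .
\]
For the permanent we have
\[
4^{n-1}n!\,\Per_n=\sum_{\substack{u,v\in\{\pm1\}^n\\ u_1=v_1=1}}\Big(\prod_i u_iv_i\Big)\Big(\sum_{i,j}u_iv_jx_{ij}\Big)^n .
\]
In both formulas the set of points of $\mathbf P(R_1)$ is stable under permuting the rows.
\end{ex}

\section{Apolar schemes and test forms for the generic matrix}\label{sec:tools}

In Section \ref{sec:local} we construct the finite schemes that we need. In Section \ref{sec:two} we construct forms that select, among the matrices with two distinct rows, those in which the two rows have prescribed multiplicities. In Section \ref{sec:many} we estimate the orbits of the remaining matrices.

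\subsection{Local apolar schemes}\label{sec:local}

The next lemma is a form of the construction of Bernardi and Ranestad \cite{BR}.

\begin{lem}\label{lem:local}
Let $N$ be a nonzero finite-dimensional graded space of polynomials closed under differentiation, and let $L\neq0$ be a linear form. There is a finite scheme of degree at most $\dim N$ that is apolar to every form in $\C[L]\cdot N$.
\end{lem}

\begin{proof}
The graded space $M=\C[L]\cdot N$ is closed under differentiation. So the ideal $J=\Ann(M)$ satisfies $\dim(S/J)_e=\dim M_e\le\dim N$ for every $e$.

Choose $\partial\in S_1$ with $\partial\circ L=1$. For $P\in N$ we have
\[
(a+1)L^aP=\partial\circ(L^{a+1}P)-L^{a+1}(\partial\circ P).
\]
Induction on $\deg P$ gives $\partial\circ M=M$. Hence $\partial$ is a nonzerodivisor on $S/J$. Thus $J$ is the saturated ideal of a finite scheme of degree at most $\dim N$.
\end{proof}

\begin{cor}\label{cor:cactus}
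If $G$ has an orbit of size $m$ in $\mathbf P(R_1)$, then $cr_G(F)\le m\cdot\dim S/\Ann(F)$. In particular, for every group $G$ permuting rows and columns,
\[
cr_G({\det}_n)\le\binom{2n}{n},\qquad cr_G(\Per_n)\le\binom{2n}{n}.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:local} with $N=S\circ F$ and $[L]$ in the given orbit. The scheme in its proof depends only on $N$ and $[L]$. So the union of the $m$ resulting schemes is $G$-stable. For the last statement take $L=\sum x_{ij}$, and recall that both apolar algebras have length $\binom{2n}{n}$ \cite{Sh}.
\end{proof}

\begin{prop}[Ranestad--Schreyer {\cite[Corollary 2]{RS}}]\label{prop:RS}
Every finite scheme apolar to the monomial $z_1\cdots z_n$ has degree at least $2^{n-1}$.
\end{prop}

\subsection{Matrices with two distinct rows}\label{sec:two}

\begin{lem}\label{lem:rho}
For each integer $t$ with $n/3\le t\le n/2$ there is a symmetric form $\rho_t(w_1,\dots,w_n)$ of degree $n$ with the following properties.

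(a) It has degree at most $3$ in each variable, and it is unchanged when the same quantity is added to all the variables.

(b) It vanishes at every point having more than $n-t$ equal coordinates.

(c) It vanishes at every point of $\{0,1\}^n$ whose number of ones is neither $t$ nor $n-t$.

(d) The coefficient of $w_1\cdots w_n$ in $\rho_t$ is nonzero.
\end{lem}

\begin{proof}
Let $P(u,v)=(u-v)^2$ and $Q(u,v,w)=(u-v)^2(u-w)$. Suppose $\alpha,\beta\ge0$ and $2\alpha+3\beta=n$. Multiply $\alpha$ copies of $P$ and $\beta$ copies of $Q$ in disjoint sets of variables. Let $\rho_{\alpha,\beta}$ be the average of this product over all permutations of the $n$ variables. It satisfies (a). It also satisfies (b) when $\alpha+\beta\ge t$: if fewer than $t$ coordinates differ from a common value, then in each permuted product some factor has all its arguments equal.

For a polynomial $f$ in $m$ variables put
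\[
E(f)=\sum_{\epsilon\in\{0,1\}^m}f(\epsilon)\,U^{|\epsilon|}V^{m-|\epsilon|},
\]
where $|\epsilon|$ is the number of ones. This expression is unchanged by permuting the variables of $f$, and it is multiplicative for polynomials in disjoint variables. Since $E(P)=2UV$ and $E(Q)=UV(V-U)$, we have
\[
E(\rho_{\alpha,\beta})=2^\alpha(UV)^{\alpha+\beta}(V-U)^\beta .
\]
The power sum $V^{n-2t}+(-U)^{n-2t}$ is a linear combination of the forms $(UV)^i(V-U)^{n-2t-2i}$ with $0\le 2i\le n-2t$. For each such $i$ take
\[
\alpha=3t+3i-n,\qquad \beta=n-2t-2i .
\]
Then $\alpha,\beta\ge0$, $2\alpha+3\beta=n$ and $\alpha+\beta=t+i\ge t$. So some linear combination $\rho_t$ of these $\rho_{\alpha,\beta}$ satisfies (a), (b) and
\[
E(\rho_t)=(UV)^t\big(V^{n-2t}+(-U)^{n-2t}\big).
\]
As $\rho_t$ is symmetric, this identity gives (c).

Finally, for a form $f$ of degree $n$ in $n$ variables, the coefficient of $w_1\cdots w_n$ is $\sum_\epsilon(-1)^{n-|\epsilon|}f(\epsilon)$. For $f=\rho_t$ this is the value of $E(\rho_t)$ at $U=1$, $V=-1$, namely $2(-1)^{n+t}$. This proves (d).
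\end{proof}

\begin{defi}
The \emph{row type} of a matrix $A$ is the partition $\mu=(\mu_1\ge\dots\ge\mu_k)$ of $n$ formed by the multiplicities of its distinct rows. We put
\[
\omega(\mu)=\prod_{i=3}^k(3\mu_i+1),
\]
so that $\omega(\mu)=1$ when $k\le2$.
\end{defi}

Let $z=(z_1,\dots,z_n)^T$ be a column of new variables. Then $\rho_t(Az)$ is a form of degree $n$ in $z$.

\begin{lem}\label{lem:weight}
Let $A$ have row type $\mu$ with $k$ parts, and suppose that $\rho_t(Az)\ne0$. Then either $k=2$ and $\mu_2=t$, or $k\ge3$ and $\mu_1\le n-t$. In both cases $\rho_t(Az)$ has an apolar scheme of degree at most $\omega(\mu)$.
\end{lem}

\begin{proof}
By (b) we have $\mu_1\le n-t$, so $k\ge2$. Let $y_1,\dots,y_k$ be the distinct rows, with $y_i$ occurring $\mu_i$ times, and put $l_i=(y_i-y_1)z$. By (a), the form $\rho_t(Az)$ is obtained from $\rho_t$ by substituting $l_i$ for $\mu_i$ of the variables. Here $l_1=0$ and $l_2\ne0$.

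If $k=2$, the result is $\rho_t(\epsilon)l_2^n$ for a vector $\epsilon\in\{0,1\}^n$ with $\mu_2$ ones. By (c) this forces $\mu_2=t$.

In general, the degree bound in (a) shows that $\rho_t(Az)\in\C[l_2]\cdot N$, where $N$ is spanned by the products $\prod_{i\ge3}l_i^{e_i}$ with $0\le e_i\le3\mu_i$. The space $N$ is closed under differentiation and has dimension at most $\omega(\mu)$. Now apply Lemma \ref{lem:local}.
\end{proof}

\subsection{Matrices with at least three distinct rows}\label{sec:many}

A matrix with three or more distinct rows can give $\rho_t(Az)\ne0$ for many values of $t$. The following estimate will show that its orbit is large enough to account for all of them. Logarithms are natural.

\begin{lem}\label{lem:count}
For all sufficiently large $n$ the following holds. Let $\mu$ be a partition of $n$ with $k\ge3$ parts and $\mu_1\le2n/3$, and put $j=\min(n-\mu_1,\lfloor n/2\rfloor)$. Then
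\begin{equation}\label{eq:count}
\frac{n!}{\mu_1!\cdots\mu_k!}\ \ge\ k\,\omega(\mu)\sum_{t=0}^{j}\binom nt .
\end{equation}
\end{lem}

\begin{proof}
Denote the left side by $M$, and put $m=\mu_3+\dots+\mu_k\ge1$. We have $k\le m+2\le2^{m+1}$ and $\omega(\mu)\le4^m$, so $k\,\omega(\mu)\le2\cdot8^m$. For fixed $i$, the ratio $\binom n{j-i}/\binom nj$ increases with $j$. Therefore
\begin{equation}\label{eq:tail}
\sum_{t\le j}\binom nt\le\frac{2^n}{\binom n{\lfloor n/2\rfloor}}\binom nj\le2\sqrt n\binom nj .
\end{equation}
We distinguish three cases.

a) Suppose $m\le n/100$. We first check that $\binom n{\mu_1}\ge2^{-m}\binom nj$. If $\mu_1\ge n/2$, the two binomial coefficients are equal. Otherwise $(n-m)/2\le\mu_1\le j=\lfloor n/2\rfloor$. We then pass from $\binom nj$ to $\binom n{\mu_1}$ in at most $m$ steps, each losing a factor of at most $2$. It follows that
\[
M\ge\binom n{\mu_1}\binom{n-\mu_1}{m}\ge2^{-m}\binom nj\Big(\frac n{3m}\Big)^m .
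\]
By Equation \ref{eq:tail}, it suffices to have $(n/(48m))^m\ge4\sqrt n$. The logarithm of the left side is concave in $m$. So on $[1,n/100]$ the left side is at least $\min\{n/48,(100/48)^{n/100}\}$, which exceeds $4\sqrt n$ for large $n$.

b) Suppose $k>n/\sqrt{\log n}$. Then $M\ge k!\ge\exp((1-o(1))n\sqrt{\log n})$, while the right side of Equation \ref{eq:count} is at most $2\cdot16^n$.

c) Suppose $m>n/100$ and $k\le n/\sqrt{\log n}$. The inequality of arithmetic and geometric means gives $\omega(\mu)\le(4n/k)^k=e^{o(n)}$. Put $p_i=\mu_i/n$ and $H=-\sum p_i\log p_i$. The multinomial expansion of $(\sum p_i)^n=1$ has $\binom{n+k-1}{k-1}=e^{o(n)}$ terms, and the term with exponent $\mu$ is the largest. Hence $M\ge e^{nH-o(n)}$. These error terms are uniform in $\mu$.

Let $h(p)=-p\log p-(1-p)\log(1-p)$ and $p^*=\min(1-p_1,\frac12)$. Since $\binom nj\le e^{nh(p^*)}$, it remains to prove
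\[
H\ge h(p^*)+0.002 .
\]
If $p_1\le0.499$, then $H\ge-\log p_1>\log2+0.002$. Now let $p_1>0.499$. Every probability in the distribution $(p_2,\dots,p_k)/(1-p_1)$ is at most $0.99$, so this distribution has entropy at least $0.01$. As $1-p_1\ge1/3$, we get $H\ge h(p_1)+1/300$. Finally $h(p_1)\ge h(p^*)-10^{-5}$, which completes the proof.
\end{proof}

\section{Application to the ranks of the determinant and the permanent}\label{sec:ranks}

Throughout this section $G=\Sym_n$ acts by permuting the rows.

\begin{thm}\label{thm:per}
For all sufficiently large $n$ we have
\[
\big(1-2e^{-n/18}\big)\,4^{n-1}\ \le\ r_G(\Per_n)\ \le\ 4^{n-1}.
\]
\end{thm}

\begin{proof}
The upper bound is Example \ref{ex:upper}. Let $\Gamma$ be a $G$-stable set apolar to $\Per_n$. For each orbit $O\subset\Gamma$ choose a matrix $A_O$ representing one of its points, and let $\mu(O)$ be its row type.

Fix $t$ with $n/3\le t\le n/2$. The permanent is linear in each row, so every monomial of $\rho_t$ with a repeated variable contributes zero to $\rho_t(Dz)\circ\Per_n$. Moreover
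\[
\Big(\prod_{i}\sum_jd_{ij}z_j\Big)\circ\Per_n=n!\,z_1\cdots z_n .
\]
By Lemma \ref{lem:rho}(d), $\rho_t(Dz)\circ\Per_n$ is therefore a nonzero multiple of $z_1\cdots z_n$. On the other hand $\rho_t(Dz)\circ L_A^n=n!\,\rho_t(Az)$, and this form does not change when the rows of $A$ are permuted. Hence $z_1\cdots z_n$ is a linear combination of the forms $\rho_t(A_Oz)$, one for each orbit.

Let $\mathcal O_t$ be the set of orbits with $\rho_t(A_Oz)\ne0$. The union of the schemes given by Lemma \ref{lem:weight} for $O\in\mathcal O_t$ is apolar to $z_1\cdots z_n$. Proposition \ref{prop:RS} gives
\begin{equation}\label{eq:each-t}
\sum_{O\in\mathcal O_t}\omega(\mu(O))\ge2^{n-1}.
\end{equation}

Put $b_t=\binom nt$ for $t<n/2$, and $b_{n/2}=\frac12\binom n{n/2}$ if $n$ is even. We claim that every orbit satisfies
\begin{equation}\label{eq:each-O}
|O|\ge\omega(\mu(O))\sum_{t:\,O\in\mathcal O_t}b_t .
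\end{equation}
Write $\mu=\mu(O)$, with $k$ parts. A permutation fixing the point $[L_{A_O}]$ multiplies $A_O$ by a scalar. These scalars form a group, of order $c$ say, and
\[
|O|=\frac{n!}{c\,\mu_1!\cdots\mu_k!}.
\]
This group acts freely on the distinct nonzero rows and preserves their multiplicities. Hence $c\le k$, and $c=1$ if $k=2$ and $\mu_1\neq\mu_2$.

We may assume that $O$ lies in some $\mathcal O_t$. If $k=2$, then $t=\mu_2$ by Lemma \ref{lem:weight}, and $|O|\ge b_{\mu_2}$ as required. If $k\ge3$, then $\mu_1\le 2n/3$, and every $t$ in the sum is at most $\min(n-\mu_1,\lfloor n/2\rfloor)$. So Equation \ref{eq:each-O} follows from Lemma \ref{lem:count}.

Summing Equation \ref{eq:each-O} over the orbits and using Equation \ref{eq:each-t}, we obtain
\[
|\Gamma|\ge2^{n-1}\sum_{n/3\le t\le n/2}b_t=2^{n-1}\Big(2^{n-1}-\sum_{t<n/3}\binom nt\Big).
\]
By Hoeffding's inequality the last sum is at most $2^ne^{-n/18}$.
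\end{proof}

For the determinant we choose the test form after seeing the set of points.

\begin{Notation}
Let $y_1,\dots,y_n$ be the rows of $D$. For a unit vector $v\in\C^n$ put $\langle y,v\rangle=\sum_jy^{(j)}\overline{v_j}$, where $y^{(j)}$ is the $j$-th entry of $y$. Define
\[
\Phi_v=\det(v,\,y_2-y_1,\dots,y_n-y_1)\cdot\sum_{i=1}^n\langle y_i,v\rangle\ \in S_n .
\]
\end{Notation}

\begin{lem}\label{lem:phiv}
For every unit vector $v$ we have $\Phi_v\circ\det_n=n!$.
\end{lem}

\begin{proof}
Let $\Delta_i$ be the determinant of $D$ with its $i$-th row replaced by $v$. The first factor of $\Phi_v$ equals $\sum_i\Delta_i$. Only the part of $\Phi_v$ that is linear in every row acts nontrivially on $\det_n$, and that part is $\sum_i\Delta_i\langle y_i,v\rangle$. Cramer's rule gives $\sum_i\Delta_iy_i=\det(D)\,v$, so this part is $\det(D)$. Finally $\det(D)\circ\det_n=n!$.
\end{proof}

\begin{thm}\label{thm:det}
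For $n\ge3$ we have
\[
br_G({\det}_n)=sr_G({\det}_n)=r_G({\det}_n)=n\cdot n!.
\]
\end{thm}

\begin{proof}
By Example \ref{ex:upper} and Equation \ref{eq:chain}, we need only bound $br_G$ from below.

Suppose the rows of $A$ are affinely independent. We claim that the orbit of $[L_A]$ has $n!$ points. Let a permutation of the rows send $A$ to $\chi A$. If $\chi=1$, the permutation is trivial because the rows are distinct. If $\chi\ne1$, then each row in a fixed position is zero, and the rows in each cycle are proportional. This gives $\mathrm{rank}\,A\le n/2<n-1$, contradicting affine independence.

Now let $\Gamma$ be $G$-stable with $|\Gamma|<n\cdot n!$. At most $n-1$ of its orbits consist of matrices with affinely independent rows. For each such orbit, the differences of the rows span a hyperplane of $\C^n$ that depends only on the orbit. These hyperplanes contain a common unit vector $v$. The first factor of $\Phi_v$ vanishes on these orbits by the choice of $v$. It vanishes on all the other orbits by affine dependence. Hence $\Phi_v$ annihilates $\langle\Gamma\rangle_n$.

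If $br_G(\det_n)<n\cdot n!$, we thus obtain forms $F_s\to\det_n$ and unit vectors $v_s$ with $\Phi_{v_s}\circ F_s=0$. Passing to a subsequence, we may assume $v_s\to v$. Then $\Phi_v\circ\det_n=0$, contrary to Lemma \ref{lem:phiv}.
\end{proof}

\begin{remark}
By Corollary \ref{cor:cactus} and Stirling's formula,
\[
\frac{r_G(\Per_n)}{cr_G(\Per_n)}\ge(1-o(1))\frac{\sqrt{\pi n}}4,\qquad
\frac{sr_G(\det_n)}{cr_G(\det_n)}=n^{\,n-o(n)} .
\]
So neither theorem can be proved by an argument valid for all $G$-stable finite schemes. Reducedness enters when we split $\Gamma$ into orbits and count their points. Table \ref{table} compares the bounds for the determinant.
\end{remark}

\begin{table}[h]
\begin{center}
\caption{The determinant, with $G$ permuting the rows}\label{table}
\medskip
\begin{tabular}{lccccc}
\hline
$n$ & 3 & 4 & 5 & 6 & general $n$\\
\hline
lower bound for $cr_G$, from \cite{Sh} & 10 & 35 & 126 & 462 & $\frac12\binom{2n}{n}$\\
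upper bound for $cr_G$, Corollary \ref{cor:cactus} & 20 & 70 & 252 & 924 & $\binom{2n}{n}$\\
$br_G=sr_G=r_G$, Theorem \ref{thm:det} & 18 & 96 & 600 & 4320 & $n\cdot n!$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Ranks of the Pfaffian and Hafnian}\label{sec:pf}

In this section $X$ and $D$ are generic skew symmetric $2n\times2n$ matrices. The group $G=\Sym_{2n}$ permutes rows and columns simultaneously. For a skew symmetric matrix $A$ we put $L_A=\sum_{i<j}a_{ij}x_{ij}$. We first bound the permutation groups that preserve a symplectic form. We use the following result.

\begin{prop}[Dixon \cite{Di}]\label{prop:dixon}
The automorphism group of a tournament on $m$ vertices has order at most $3^{(m-1)/2}$.
\end{prop}

\begin{lem}\label{lem:symp}
Let $H\subset\Sym_{2n}$ fix an invertible skew symmetric matrix $A$. Then $H$ has $2n-2d$ orbits on $\{1,\dots,2n\}$ for some integer $d=d(H)\ge0$. We have $|H|\le\frac32(d+1)!$, and if $d\ge4$ then $|H|\le(d+1)!$.
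\end{lem}

\begin{proof}
The space of $H$-fixed vectors in $\C^{2n}$ is orthogonal, for the form $A$, to the other isotypic components. So it is symplectic. Its dimension is the number of orbits, which is therefore even. The same holds for every subgroup of $H$. Note that $\sum_\Omega(|\Omega|-1)=2d$, where $\Omega$ runs over the orbits.

If $d=0$, then $H$ is trivial. Otherwise let $\Omega$ be a smallest orbit with more than one point, and let $H_1$ be the stabilizer of a point of $\Omega$. Then $|H|=|\Omega||H_1|$ and $d(H_1)\le d-1$. We claim that one of the following holds.

(i) $|\Omega|\le d+1$. In the case of equality, $H$ has exactly two nontrivial orbits, both of size $d+1$.

(ii) $|\Omega|=2d+1$ and $d(H_1)\le d-2$.

(iii) $|\Omega|=2d+1$ and $|H|\le3^d$.

If $H$ has at least two nontrivial orbits, then (i) holds. Otherwise $|\Omega|=2d+1$. If (ii) fails, then $H_1$ has exactly three orbits on $\Omega$. So $H$ has exactly two orbits on ordered pairs of distinct points of $\Omega$. Suppose both are closed under reversing pairs. Then $a_{ij}=a_{ji}=0$ for all $i,j\in\Omega$. Since $H$ fixes every point outside $\Omega$, the rows of $A$ indexed by $\Omega$ are all equal, which is impossible. So reversal exchanges the two orbits, and each of them is a tournament on $\Omega$. Proposition \ref{prop:dixon} gives (iii).

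We now use induction on $d$. For $d\le1$ we get $|H|\le3$. For $d=2$ we get $|H|\le6$ or $|H|=9$.

For $d=3$ we get $|H|\le24$ or $|H|\in\{27,36\}$. The value $36$ can occur only with two orbits of size $4$. In that case $H$ contains a Sylow $3$-subgroup of $\Sym_4\times\Sym_4$, hence a $3$-cycle supported on each orbit. The $H$-conjugates of these cycles generate a product of two alternating groups, of order $144$. So $36$ does not occur.

For $d=4$ we get $|H|\le120$ or $|H|=5\cdot27$. The latter requires two orbits of size $5$. It is impossible because $27$ does not divide $|\Sym_5\times\Sym_5|$.

For $d\ge5$ the three cases give the bounds $(d+1)\cdot d!$, $\ \frac32(2d+1)(d-1)!$ and $3^d$. Each is at most $(d+1)!$.
\end{proof}

\begin{thm}\label{thm:pf}
For $n\ge5$ we have
\[
br_G(\Pf(X))=sr_G(\Pf(X))=r_G(\Pf(X))=2^{n-1}(2n-1)!!,
\]
while $cr_G(\Pf(X))\le n\,4^n$.
\end{thm}

\begin{proof}
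The Pfaffian has $(2n-1)!!$ monomials. Expand each by the polarization identity
\begin{equation}\label{eq:polar}
2^{n-1}n!\,l_1\cdots l_n=\sum_{u\in\{\pm1\}^n,\ u_1=1}\Big(\prod_iu_i\Big)\Big(\sum_iu_il_i\Big)^n .
\end{equation}
The resulting set of $2^{n-1}(2n-1)!!$ points is $G$-stable. This gives the upper bound for $r_G$.

For the lower bound we apply Lemma \ref{lem:test} to $\Phi=\Pf(D)$, which satisfies $\Phi\circ\Pf(X)=(2n-1)!!$. Let $A$ be invertible. Since $(2n)!/(2\cdot n!)=2^{n-1}(2n-1)!!$, it suffices to show that the stabilizer $\widetilde H$ of $[L_A]$ has order at most $2\cdot n!$.

The group $\widetilde H$ scales $A$ by a character $\chi$. Let $H=\ker\chi$ have $2k$ orbits, so that $d(H)=n-k$. The indicator vectors of these orbits are permuted by $\widetilde H$, and they form a basis of a symplectic subspace. Taking the Pfaffian of the form on this subspace gives $\chi^k=\pm1$. Hence $|\widetilde H|\le2k|H|$. For $k=1$, Lemma \ref{lem:symp} gives $|\widetilde H|\le2\cdot n!$, because $n-1\ge4$. For $2\le k\le n$ it gives
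\[
|\widetilde H|\le3k\,(n-k+1)!\le2\cdot n!.
\]

Finally, the apolar algebra of the Pfaffian has length $2^{2n-1}$ \cite{Sh}, and the point $[\sum_jx_{1j}]$ has an orbit of size $2n$. Corollary \ref{cor:cactus} gives the bound for $cr_G$.
\end{proof}

\begin{remark}
For the Hafnian of a generic symmetric $2n\times2n$ matrix the same symmetry costs at most a factor of two. The powers $(\sum_{i<j}u_iu_jx_{ij})^n$ with $u\in\{\pm1\}^{2n}$, summed with the signs $\prod u_i$, give a nonzero multiple of the Hafnian. With the lower bound of \cite{Sh} this yields
\[
2^{2n-2}\le r(\Hf)\le r_G(\Hf)\le2^{2n-1}.
\]
The apolar algebras of the Pfaffian and the Hafnian have the same Hilbert function, and both apolar ideals are generated by quadrics. Their $G$-stable ranks nevertheless differ by a factor $n^{n-o(n)}$.
\end{remark}

\section{Conjugation and the Bell numbers}\label{sec:conj}

We return to the generic $n\times n$ matrix. Now $G=\Sym_n$ acts by $x_{ij}\mapsto x_{\pi(i)\pi(j)}$. We first recall the formula of \cite{HGJ}, and then prove a nearly matching lower bound.

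\begin{defi}
For a matrix $A$ with nonzero rows put $P_A=\prod_i\big(\sum_ja_{ij}x_{ij}\big)$. The \emph{tensor rank} $tr_G(\det_n)$ is the least size of a $G$-stable set of points $[P_A]\in\mathbf P(R_n)$ whose span contains $\det_n$.
\end{defi}

\begin{thm}[Houston--Goucher--Johnston \cite{HGJ}]\label{thm:HGJ}
Let $\mathcal P$ run over the $B_n$ collections of pairwise disjoint subsets of $\{1,\dots,n\}$, each subset having at least two elements. Define a $0,1$ matrix $A(\mathcal P)$ as follows. If $i$ lies in a member $I$ of $\mathcal P$, then row $i$ has support $I\setminus\{i\}$. Otherwise it has support $\{i\}\cup\bigcup\mathcal P$. Then $\det_n$ is a linear combination of the products $P_{A(\mathcal P)}$.
\end{thm}

Conjugation permutes the matrices $A(\mathcal P)$, so $tr_G(\det_n)\le B_n$. Equation \ref{eq:polar} then gives $r_G(\det_n)\le2^{n-1}B_n$.

An invertible matrix can be fixed by every conjugation, so $\det(D)$ is no longer a useful test form. We use a product of minors arranged in a cycle.

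\begin{Notation}
Fix $1\le K\le n$ and write $n=\ell K+q$ with $0\le q<K$. Partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_\ell$ of size $K$ and a set $I_{\ell+1}$ of size $q$. Choose $I'\subset I_\ell$ of size $q$. Write $D[I,J]$ for the submatrix with rows $I$ and columns $J$, an empty determinant being $1$. Put
\[
\Psi_K=\det D\big[I_1,(I_\ell\setminus I')\cup I_{\ell+1}\big]\cdot\det D[I_{\ell+1},I']\cdot\prod_{s=1}^{\ell-1}\det D[I_{s+1},I_s].
\]
\end{Notation}

The row sets of these minors partition $\{1,\dots,n\}$, and so do the column sets. Up to sign, $\Psi_K$ is therefore the sum of $q!\,(K!)^\ell$ of the terms of $\det(D)$. In particular
\begin{equation}\label{eq:psi}
\Psi_K\circ{\det}_n\ne0,\qquad\Psi_K\circ P_A=\Psi_K(A).
\end{equation}

\begin{lem}\label{lem:layers}
If $\Psi_K(A)\ne0$, then the orbits of $[P_A]$ and $[L_A]$ each have at least $K^n/(en)^K$ points.
\end{lem}

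\begin{proof}
Let $H$ be the stabilizer of $[P_A]$. It consists of the permutations $\pi$ for which there are nonzero scalars $\chi_i$ with $a_{\pi(i)\pi(j)}=\chi_ia_{ij}$ for all $i,j$. It contains the stabilizer of $[L_A]$. Let $H_s\subset H$ be the subgroup fixing every point of $I_1\cup\dots\cup I_s$. Clearly $[H:H_1]\le n^K$.

Let $1\le s<\ell$. If two indices lie in the same $H_s$-orbit, the corresponding rows of $A$ are proportional on the columns $I_s$. Since $A[I_{s+1},I_s]$ is invertible, the $K$ points of $I_{s+1}$ lie in distinct $H_s$-orbits. These orbits have total size at most $n-sK$. With $x=n/K$, the inequality of arithmetic and geometric means gives
\[
[H_s:H_{s+1}]\le(x-s)^K .
\]
The same argument with the block $A[I_{\ell+1},I']$ shows that $H_\ell$ is trivial. Now
\[
\sum_{s=1}^{\ell-1}\log(x-s)\le\int_1^x\log u\,du=x\log x-x+1 .
\]
Hence $|H|\le(en)^K(x/e)^n$. The lemma follows from $n!\ge(n/e)^n$.
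\end{proof}

\begin{thm}\label{thm:bell}
Let $G=\Sym_n$ act by conjugation. There is an absolute constant $C$ such that, for all sufficiently large $n$ and with $\eta_n=C\,n\log\log n/\log n$,
\[
e^{-\eta_n}B_n\le tr_G({\det}_n)\le B_n
\]
and
\[
e^{-\eta_n}B_n\le br_G({\det}_n)\le sr_G({\det}_n)\le r_G({\det}_n)\le2^{n-1}B_n .
\]
\end{thm}

\begin{proof}
The upper bounds were noted after Theorem \ref{thm:HGJ}. By Equation \ref{eq:psi} and Lemmas \ref{lem:test} and \ref{lem:layers}, both $tr_G(\det_n)$ and $br_G(\det_n)$ are at least $K^n/(en)^K$ for every $K$.

Choose $K\in\{1,\dots,n\}$ maximizing $K^n/K!$. The number of partitions of an $n$-set into $k$ parts is at most $k^n/k!$. Hence $B_n\le nK^n/K!\le nK^n(e/K)^K$, and so
\[
\frac{K^n}{(en)^K}\ge\frac{B_n}{n}\Big(\frac K{e^2n}\Big)^K .
\]
If $K\ge2$, maximality gives $(K/(K-1))^n\ge K$, so $(K-1)\log K\le n$. Thus $K=O(n/\log n)$, and $K\log(e^2n/K)=O(n\log\log n/\log n)$.
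\end{proof}

\subsection{Discussion of the symmetry hypothesis}

The decomposition of the permanent in Example \ref{ex:upper} is stable under all permutations of rows and columns. So for both actions of $\Sym_n$ considered here, the determinant needs $n^{n-o(n)}$ powers and the permanent needs at most $4^{n-1}$. The Hilbert functions and generating degrees found in \cite{Sh} are the same for the two forms and do not detect this difference.

For the permanent, Theorem \ref{thm:per} closes the gap of order $\sqrt n$ between the bound of \cite{Sh} and Glynn's formula, assuming symmetry in the rows alone. We do not know whether the permanent needs $\Omega(4^n)$ powers without that assumption. By Corollary \ref{cor:cactus}, a proof would have to distinguish sets of points from arbitrary finite schemes.

\end{document}
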